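\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Problem}{Problem}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\pagestyle{plain}

\title{How Large is the Picard Number of a Spherical Fano Variety?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M27; 14J45, 14C22, 52B20}
\maketitle

\section{Introduction}

In this paper we determine the largest Picard number of a Gorenstein
spherical Fano variety of given dimension and rank. No factoriality
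assumption is made.

Let $G$ be a connected reductive group over $\C$ and $B$ a Borel subgroup.
A normal $G$-variety $X$ is {\bf spherical} if $B$ has a dense orbit on it.
Toric varieties, flag varieties, and normal equivariant compactifications of
reductive groups and symmetric spaces are examples. The weights of the
$B$-eigenvectors in $\C(X)$ form a lattice, whose rank is called the
{\bf rank} of $X$. Throughout, $d$ is the dimension of $X$ and $r$ is its
rank. One has $0\leq r\leq d$, and a projective spherical variety is a flag
variety if $r=0$ and a toric variety if $r=d$.

A projective spherical variety $X$ is {\bf Gorenstein Fano} if $-K_X$ is
Cartier and ample. Its {\bf Picard number} $\rho(X)$ is the rank of
$\mathrm{Pic}(X)$. Such a variety need not be $\Q$-factorial. For instance,
the projective variety of $n\times n$ matrices of rank at most $k$ is
Gorenstein Fano, but is not $\Q$-factorial when $1<k<n$.

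Bounding the Picard number of a Fano variety by its dimension is an old
problem; see \cite{Debarre}. Casagrande~\cite{Casagrande} proved Batyrev's
conjecture that $\rho\leq 2d$ for smooth toric Fano varieties, and more
generally for $\Q$-factorial Gorenstein ones. Still assuming
$\Q$-factoriality, Pasquier~\cite{Pasquier} proved $\rho\leq d+r$ for
horospherical varieties, and Gagliardi and Hofscheier~\cite{GH} proved
$\rho\leq 2d$ for all spherical varieties. These arguments count divisors, so
they really bound the rank of the Weil divisor class group. Without
$\Q$-factoriality that rank has no linear bound. Recently He and
Nill~\cite{HN} showed that $\rho\leq 2d$ nevertheless holds for every
Gorenstein toric Fano variety.

It is helpful to see the toric case first. There $-K_X$ corresponds to a
lattice polytope $Q$ whose facets are all at lattice distance one from the
origin. Fix a vertex $u$ of $Q$, and call the lattice distance from $u$ to a
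facet the \emph{height} of that facet. If $X$ is $\Q$-factorial, exactly $d$
facets have height $0$. A facet of height $1$ is reached from $u$ along an
edge, so there are at most $d$ of those. If $u$ minimizes the sum of the
heights, then the average height is at most $1$, so at most $d$ facets remain.
Hence $Q$ has at most $3d$ facets and $\rho\leq 2d$. The basic extremal example
is the hexagon. It corresponds to the del Pezzo surface $S_6$ of degree six,
the blow-up of $\PP^2$ at three general points, which has $\rho(S_6)=4$.

Our main result contains all four of the bounds quoted above.

\begin{Theorem}\label{thm:main}
Let $X$ be a Gorenstein spherical Fano variety of dimension $d$ and rank $r$.
Then
\[\rho(X)\leq d+r.\]
\end{Theorem}

To our knowledge, outside the horospherical case this inequality is new even
for smooth $X$.

\begin{Example}\label{ex:sharp}
Let $Z=(S_6)^{r/2}$ if $r$ is even and $Z=(S_6)^{(r-1)/2}\times\PP^1$ if $r$ is
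odd. Under $(\C^*)^r\times \mathrm{SL}_2^{\,d-r}$, the Fano manifold
$Z\times(\PP^1)^{d-r}$ is spherical of rank $r$. Its Picard number is
$d+2\lfloor r/2\rfloor$.
\end{Example}

\begin{Example}\label{ex:threefold}
Let $X$ be the blow-up of $(\PP^1)^3$ along the curve
$\{(x,x,0)\mid x\in\PP^1\}$. This is a Fano threefold with $\rho(X)=4$, and it
is spherical of rank $2$ under $\mathrm{SL}_2\times\C^*$. A torus acting on $X$
also acts on $(\PP^1)^3$ and preserves the curve, so it acts through a quotient
of dimension at most $2$. Thus $X$ is not toric.
\end{Example}

We also describe the case of equality.

\begin{Theorem}\label{thm:equality}
In Theorem~\ref{thm:main}, equality holds if and only if $r$ is even and $X$ is
a $G$-homogeneous fiber bundle over the flag variety $(\PP^1)^{d-r}$ with fiber
$(S_6)^{r/2}$. In that case $X$ is smooth and toric.
\end{Theorem}

The bundles that occur are listed in Section~\ref{sec:list}.

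\begin{Corollary}\label{cor:main}
Among Gorenstein spherical Fano varieties $X$ of dimension $d$:
\begin{itemize}
\item[(a)] the largest Picard number in rank $r$ is $d+2\lfloor r/2\rfloor$;
\item[(b)] $\rho(X)\leq 2d$, with equality if and only if $X\cong (S_6)^{d/2}$;
\item[(c)] $\rho(X)\leq 2d-2$ if $X$ is not toric, and this is sharp for all
odd $d\geq 3$.
\end{itemize}
\end{Corollary}

The proofs occupy Section~2, and Section~3 collects some consequences. We
regard the Cartier condition as a linear system on the coefficients of the
$B$-stable divisors, and we bound the dimension of its solution space. The
counting scheme is that of He and Nill~\cite{HN}: one minimizes over a vertex
and a basis at the same time, and balances the last two height classes against
each other by Steinitz's theorem. Their scheme in turn builds on
\cite{Casagrande,Debarre,Eikelberg,Fujita,Nill,Obro}. As in \cite{GH}, only the
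vertices that come from closed orbits can be used.

The new difficulty lies in the $B$-stable divisors that are not $G$-stable.
There can be $2(d-r)$ of them, and Theorem~\ref{thm:main} leaves room for only
$d-r$. We group them into \emph{clusters} and show that each cluster has an
excess of at most one. We then pay for the excess using the walls of the
valuation cone.

Two questions that our method does not answer seem natural.

\begin{Problem}
Is $\rho(X)\leq 2d$ for every Gorenstein Fano variety with canonical
singularities on which a linear algebraic group has a dense orbit?
\end{Problem}

\begin{Problem}
Find the sharp bound in Corollary~\ref{cor:main}(c) when $d$ is even.
\end{Problem}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:equality}}

\subsection{From geometry to linear algebra}\label{sec:setup}

Let $X$ be a Gorenstein spherical Fano variety. We begin by stating the
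standard facts that we use; \cite{Timashev} is a general reference.

Let $M$ be the lattice of weights of $B$-eigenvectors in $\C(X)$, and let $N$ be
its dual. Let $\Delta$ be the finite set of $B$-stable prime divisors of $X$.
The order of vanishing along $D\in\Delta$ defines a vector $\nu_D\in N$. The
members of $\Delta$ that are not $G$-stable are the {\bf colors}; they form a
set $\cD$. For a closed $G$-orbit $Y$ put
\[\Delta_Y=\{D\in\Delta\mid Y\subseteq D\},\qquad
C_Y=\mathrm{cone}(\nu_D\mid D\in\Delta_Y)\subseteq N_\Q.\]
Let $\Pi$ be the set of simple roots of $G$. We say that $\alpha\in\Pi$
{\bf moves} a color if that color is not stable under the minimal parabolic
subgroup $P_\alpha$. Every color is moved by some simple root. Let $\Phi$ be the
set of positive roots whose support contains a simple root that moves a color.

\begin{itemize}
\item[(F1)] (See \cite{Knop,Timashev}.) The $G$-invariant valuations form a cone
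\[\cV=\{v\in N_\Q\mid \pair{v}{\sigma}\leq 0\text{ for all }\sigma\in\Sigma\},\]
where $\Sigma$ is a linearly independent set of primitive vectors of $M$, the
{\bf spherical roots}. If $D$ is $G$-stable, then $0\neq\nu_D\in\cV$. For each
closed orbit $Y$, the cone $C_Y$ has dimension $r$ and its interior meets $\cV$.
These cones cover $\cV$.

\item[(F2)] (Luna \cite{Luna97,Luna01}.) A simple root $\alpha\notin\Sigma$ moves
at most one color $D$, and then $\nu_D$ is $\alpha^\vee|_M$ or
$\frac12\alpha^\vee|_M$. A simple root $\alpha\in\Sigma$ moves exactly two colors
$D^+,D^-$, and $\nu_{D^+}+\nu_{D^-}=\alpha^\vee|_M$. Such colors are of
{\bf type $a$}. If $D$ is of type $a$ and $\sigma\in\Sigma$, then
$\pair{\nu_D}{\sigma}=1$ if $\sigma$ is a simple root moving $D$, and
$\pair{\nu_D}{\sigma}\leq 0$ otherwise.

\item[(F3)] (Local structure theorem; see \cite{Timashev}.) We have
$d=r+|\Phi|$.

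\item[(F4)] (Brion \cite{Brion89}.) A divisor $\sum_{D\in\Delta} n_D D$ is Cartier
if and only if for each closed orbit $Y$ there is $\ell_Y\in M$ with
\begin{equation}\label{eqn:cartier}
n_D=\pair{\nu_D}{\ell_Y}\quad\text{for all } D\in\Delta_Y.
\end{equation}
It is then ample if and only if $n_D>\pair{\nu_D}{\ell_Y}$ for all $Y$ and all
$D\notin\Delta_Y$. The group $\mathrm{Pic}(X)$ is the quotient of the group of
these Cartier divisors by $M$.

\item[(F5)] (Brion \cite{Brion97}, Luna \cite{Luna97}.) We have
$-K_X=\sum_{D\in\Delta} m_D D$ with positive integers $m_D$. Here $m_D=1$ if $D$ is
$G$-stable or is a color of type $a$.
\end{itemize}

Let $\Car\subseteq\Q^\Delta$ be the space of vectors $(n_D)$ for which
(\ref{eqn:cartier}) has a rational solution for every $Y$. By (F4),
\begin{equation}\label{eqn:rho}
\rho(X)=\dim\Car-r.
\end{equation}

Define the {\bf height} of $D\in\Delta$ at $u\in M_\Q$ by
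$h_D(u)=m_D+\pair{\nu_D}{u}$, and let
\[Q=\{u\in M_\Q\mid h_D(u)\geq 0\text{ for all }D\in\Delta\}.\]
This polyhedron has the origin in its interior. It is bounded, since its lattice
points index the $B$-eigenlines in $H^0(X,-K_X)$. Applying (F4) to $-K_X$ gives,
for each closed orbit $Y$, a \emph{lattice} point $u_Y=-\ell_Y$ such that
\begin{equation}\label{eqn:heights}
h_D(u_Y)=0\ \text{ if } D\in\Delta_Y,\qquad
h_D(u_Y)\in\{1,2,3,\ldots\}\ \text{ if } D\notin\Delta_Y.
\end{equation}
So $u_Y$ is a vertex of $Q$ with inner normal cone $C_Y$. In general $Q$ has
other vertices, which need not be lattice points. We therefore replace the edges
of $Q$ at $u_Y$ by the extremal rays of the dual cone
\[T_Y=(C_Y\cap\cV)^\vee\subseteq M_\Q.\]
By (F1), $C_Y\cap\cV$ has dimension $r$, so $T_Y$ is pointed. Since
$\pair{\nu_D}{-u_Y}=m_D>0$ for $D\in\Delta_Y$, the vector $-u_Y$ lies in the
interior of $T_Y$.

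\begin{Lemma}\label{lemma:rays}
Every extremal ray of $T_Y$ is generated by a vector $e$ of one of two kinds:
\begin{itemize}
\item[(i)] $e=-\sigma$ with $\sigma\in\Sigma$;
\item[(ii)] $e=u_{Y'}-u_Y$, where $Y'$ is a closed orbit such that the $\nu_D$ with
$D\in\Delta_Y\cap\Delta_{Y'}$ span the hyperplane $e^\perp$.
\end{itemize}
\end{Lemma}
\begin{proof}
The ray is the inner normal to a facet $F$ of $C_Y\cap\cV$. If
$F\subseteq\sigma^\perp$ for some $\sigma\in\Sigma$, we are in case (i). Otherwise
the relative interior of $F$ lies in the interior of $\cV$, and $F$ lies in a facet
$F'$ of $C_Y$. This $F'$ is the normal cone of an edge $[u_Y,u']$ of $Q$. Points
just beyond the relative interior of $F$ lie in $\cV$, hence in some $C_{Y'}$. They
also lie in the interior of the normal cone of $u'$, so $u'=u_{Y'}$. Finally, $F'$
is generated by the $\nu_D$ with $D\in\Delta_Y$ that vanish on $u_{Y'}-u_Y$. By
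(\ref{eqn:heights}), these are the ones with $D\in\Delta_Y\cap\Delta_{Y'}$.
\end{proof}

On each extremal ray we fix such a {\bf generator}, choosing the first kind
whenever possible. We call it {\bf outer} in case (i), and {\bf inner} with
{\bf endpoint} $Y'$ in case (ii).

\subsection{Clusters of colors}\label{sec:clusters}

Form a graph on $\Pi$ by joining two simple roots if they are adjacent in the
Dynkin diagram or move a common color. A {\bf cluster} is a connected component
$\Gamma$ of this graph. Let $\cD_\Gamma$ be the set of colors moved by roots in
$\Gamma$, and let $\Phi_\Gamma$ be the set of roots in $\Phi$ with support in
$\Gamma$. The sets $\cD_\Gamma$ partition $\cD$. The sets $\Phi_\Gamma$ partition
$\Phi$, because the support of a root is connected. Call $\Gamma$ {\bf split} if
$\Gamma\subseteq\Sigma$. All colors of a split cluster are of type $a$.

\begin{Lemma}\label{lemma:count}
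We have $|\cD_\Gamma|\leq|\Phi_\Gamma|+1$ if $\Gamma$ is split, and
$|\cD_\Gamma|\leq|\Phi_\Gamma|$ otherwise.
\end{Lemma}
\begin{proof}
Choose $\alpha_0\in\Gamma$, outside $\Sigma$ if possible, and a spanning tree of
$\Gamma$ rooted at $\alpha_0$. Go through the vertices $\alpha$, parents before
children, and count the colors moved by $\alpha$ that have not appeared earlier. By
(F2) there are at most two. If there is at least one, charge the first to
$\alpha\in\Phi_\Gamma$.

Suppose there are two and $\alpha\neq\alpha_0$. Then $\alpha$ shares no color with
its parent $\beta$, so $\alpha$ and $\beta$ are adjacent in the Dynkin diagram.
Charge the second color to $\alpha+\beta\in\Phi_\Gamma$. No root is charged twice.
The only color left over is a second color of $\alpha_0$, and this exists only if
$\Gamma$ is split.
\end{proof}

\begin{Lemma}\label{lemma:orthogonal}
If $\Gamma$ is split, $\alpha\in\Gamma$ and $D\in\cD\setminus\cD_\Gamma$, then
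$\pair{\nu_D}{\alpha}=0$.
\end{Lemma}
\begin{proof}
Let $\beta$ be a simple root moving $D$. Then $\beta\notin\Gamma$, so
$\pair{\beta^\vee}{\alpha}=0$. If $\beta\notin\Sigma$, we are done by (F2). If
$\beta\in\Sigma$, then neither color of $\beta$ is moved by $\alpha$. By (F2), their
two pairings with $\alpha$ are nonpositive and have sum zero.
\end{proof}

Call $D\in\Delta$ {\bf marked} if it is $G$-stable or is a color of a split cluster.
A marked divisor has $m_D=1$ and $\nu_D\neq 0$. Let $W\subseteq\Car$ be the subspace
defined by
\begin{align*}
n_D&=0 &&\text{if $D$ is not marked},\\
n_D&=n_{D'} &&\text{if $D$ and $D'$ are colors of the same split cluster.}
\end{align*}
If $c$ is the number of split clusters, then $W$ has codimension at most $|\cD|-c$
in $\Car$. Together with (\ref{eqn:rho}), Lemma~\ref{lemma:count} and (F3), this
gives
\begin{equation}\label{eqn:reduction}
\rho(X)\leq \dim W-r+|\cD|-c \qquad\text{and}\qquad |\cD|-c\leq d-r.
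\end{equation}
Theorem~\ref{thm:main} is therefore reduced to the following statement.

\begin{Proposition}\label{prop:bound}
We have $\dim W\leq 3r$.
\end{Proposition}

\subsection{Interlude: a table of heights}

The reader may wish to follow the proof on the threefold of
Example~\ref{ex:threefold}. Here $M$ has as a basis the simple root $\alpha$ of
$\mathrm{SL}_2$ and a character of $\C^*$, and $\Sigma=\{\alpha\}$. There are four
$G$-stable divisors, two colors belonging to one split cluster, and three closed
orbits. The heights are as follows.
\[
\begin{array}{|c||c|c|c|c|c|}
\hline
\nu_D & (0,1) & (-1,1) & (-1,0) & (0,-1) & (1,0)\text{ (both colors)}\\ \hline\hline
u_{Y_1}=(0,-1) & 0 & 0 & 1 & 2 & 1\\ \hline
u_{Y_2}=(1,0) & 1 & 0 & 0 & 1 & 2\\ \hline
u_{Y_3}=(1,1) & 2 & 1 & 0 & 0 & 2\\ \hline
\end{array}
\]
The five columns give coordinates on $W$, and the first row has minimal sum. The
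cone $T_{Y_1}$ has the inner generator $(1,1)$ and the outer generator
$-\alpha=(-1,0)$. Each of them lowers exactly one of the two heights equal to $1$
in that row. The outer generator is the one that accounts for the colors.

\subsection{Proof of Proposition~\ref{prop:bound}}\label{sec:bound}

For $D\in\Delta$, let $\lambda_D\in W^*$ be the linear form $n_D$. The forms
$\lambda_D$ with $D$ marked span $W^*$, and the others are zero. For a closed orbit
$Y$, let $A_Y\subseteq W^*$ be the span of the $\lambda_D$ with $D\in\Delta_Y$. The
solution $\ell_Y$ of (\ref{eqn:cartier}) is unique, so it defines a linear map
$W\to M_\Q$. Its transpose is a surjection
\[\varphi_Y:N_\Q\to A_Y\qquad\text{with}\qquad
\varphi_Y(\nu_D)=\lambda_D\ \text{ for } D\in\Delta_Y.\]
Let $e$ be an inner generator of $T_Y$ with endpoint $Y'$, and let $U_e$ be the span
of the $\lambda_D$ with $D\in\Delta_Y\cap\Delta_{Y'}$. By Lemma~\ref{lemma:rays},
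$U_e=\varphi_Y(e^\perp)=\varphi_{Y'}(e^\perp)$. In particular,
\begin{equation}\label{eqn:onestep}
\dim A_Y\leq r\qquad\text{and}\qquad \dim(A_Y+A_{Y'})\leq\dim A_Y+1.
\end{equation}

Consider pairs $(Y,\cB)$, where $Y$ is a closed orbit and $\cB$ is a set of marked
divisors such that $(\lambda_D)_{D\in\cB}$ is a basis of $W^*$. Note that $\cB$
contains at most one color from each cluster. The {\bf cost} of the pair is
$\sum_{D\in\cB}h_D(u_Y)$, and a pair of least cost is {\bf minimal}. Fix a minimal
pair $(Y,\cB)$ and put $u=u_Y$. Write
\[\cB=\cB_0\sqcup\cB_1\sqcup\cB_2\]
according to whether the height at $u$ is $0$, is $1$, or is at least $2$. Set
\[w=\sum_{D\in\cB_1\cup\cB_2}\nu_D.\]

\begin{Lemma}\label{lemma:exchange}
The forms $\lambda_D$ with $D\in\cB_0$ are a basis of $A_Y$, so $|\cB_0|\leq r$.
Moreover, let $e$ be an inner generator with endpoint $Y'$.
\begin{itemize}
\item[(a)] If $U_e=A_Y$, then $-\pair{w}{e}\leq 0$.
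\item[(b)] If $U_e\neq A_Y$, then every $E\in\Delta_Y\setminus\Delta_{Y'}$ is marked
and satisfies
\[\lambda_E\notin U_e\qquad\text{and}\qquad -\pair{w}{e}\leq\pair{\nu_E}{e}.\]
If equality holds, there is a minimal pair $(Y',\cB')$ in which $\cB'$ is the union
of $\cB_1\cup\cB_2\cup\{E\}$ and a subset of $\Delta_{Y'}$.
\end{itemize}
\end{Lemma}
\begin{proof}
Suppose that some $\lambda_E$ with $E\in\Delta_Y$ is not in the span of the forms
indexed by $\cB_0$. Then $E$ is marked and can be exchanged for an element of
$\cB_1\cup\cB_2$. This lowers the cost, a contradiction.

Choose $\cB_0'\subseteq\Delta_Y\cap\Delta_{Y'}$ indexing a basis of $U_e$. In case
(a), the cost of $(Y',\cB_0'\cup\cB_1\cup\cB_2)$ exceeds the minimum by
$\pair{w}{e}$, so this number is nonnegative. In case (b) we have
$\nu_E\notin e^\perp$. Hence $\lambda_E$ and $U_e$ span $\varphi_Y(N_\Q)=A_Y$, so
$\lambda_E\notin U_e$ and $E$ is marked. The cost of
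$(Y',\cB_0'\cup\{E\}\cup\cB_1\cup\cB_2)$ exceeds the minimum by
$\pair{\nu_E}{e}+\pair{w}{e}$, and the remaining claims follow.
\end{proof}

The next lemma is a version for cones of \cite[Proposition~3.1]{HN}.

\begin{Lemma}\label{lemma:steinitz}
There are sets $I\subseteq J$ of generators of $T_Y$ with $|I|+|J|\leq 2r$ such that
\begin{itemize}
\item[(a)] $-u=\sum_{e\in I}t_e\,e$ with all $t_e>0$;
\item[(b)] every nonzero $v\in N_\Q$ with $\pair{v}{-u}\leq 0$ is negative on some
$e\in J$.
\end{itemize}
One may require that $I$ contain any given generator $e_0$.
\end{Lemma}
\begin{proof}
For $r=0$ take $I=J=\emptyset$. Otherwise let $t$ be maximal with $-u-te_0\in T_Y$.
It exists and is positive, because $T_Y$ is pointed and has $-u$ in its interior.
The smallest face containing $-u-te_0$ does not contain $e_0$. By Carath\'eodory's
theorem in that face, (a) holds for a linearly independent set $I$ containing $e_0$.

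The span of $I$ contains an interior point of $T_Y$. So the images of the generators
positively span $M_\Q/\mathrm{span}(I)$, which has dimension $r-|I|$. By Steinitz's
theorem (see \cite{Davis}), at most $2(r-|I|)$ of them already do so. Adjoin these to
$I$ to obtain $J$. If $v$ is nonnegative on $J$ and $\pair{v}{-u}\leq0$, then $v$
vanishes on $I$ by (a). It is then nonnegative on the whole quotient, so $v=0$.
\end{proof}

Fix such $I$ and $J$. For every marked $D$ we have $m_D=1$, and hence
\begin{equation}\label{eqn:basic}
\sum_{e\in I}t_e\pair{\nu_D}{e}=\pair{\nu_D}{-u}=1-h_D(u).
\end{equation}

\begin{Lemma}\label{lemma:heightone}
For each $D\in\cB_1$ there is $e\in J$ with $\pair{\nu_D}{e}<0$, and each $e\in J$
occurs in this way for at most one $D$. Hence $|\cB_1|\leq|J|$.
\end{Lemma}
\begin{proof}
The first claim follows from (\ref{eqn:basic}) and Lemma~\ref{lemma:steinitz}(b).
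Suppose that $D\in\cB_1$ and $\pair{\nu_D}{e}<0$.

If $e$ is inner with endpoint $Y'$, then $h_D(u_{Y'})<1$, so $D\in\Delta_{Y'}$ by
(\ref{eqn:heights}). The forms indexed by $\cB_1$ are independent modulo $A_Y$. So by
(\ref{eqn:onestep}) at most one of them lies in $A_{Y'}$.

If $e=-\sigma$, then by (F1) and (F2), $\sigma$ is a simple root and $D$ is a color
moved by it. The set $\cB$ contains at most one such color.
\end{proof}

\begin{Lemma}\label{lemma:heighttwo}
For $e\in I$ put $a_e=-t_e\pair{w}{e}$. Then
\[|\cB_2|\leq\sum_{e\in I}a_e\leq|I|.\]
If no color contains $Y$, then $a_e\leq 1$ for every $e\in I$.
\end{Lemma}
\begin{proof}
Summing (\ref{eqn:basic}) over $\cB_1\cup\cB_2$ gives the first inequality.

If $E\in\Delta_Y$ is $G$-stable, then $\nu_E\in C_Y\cap\cV$. So for $D=E$ every term
on the left of (\ref{eqn:basic}) is nonnegative, and
\begin{equation}\label{eqn:stable}
0\leq t_e\pair{\nu_E}{e}\leq 1\quad\text{for all }e\in I.
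\end{equation}
Since $\pair{\nu_E}{\sigma}$ is an integer, we deduce for $-\sigma\in I$ that
\begin{equation}\label{eqn:short}
t_{-\sigma}\leq 1\quad\text{if $\pair{\nu_E}{\sigma}\neq 0$ for some $G$-stable
$E\in\Delta_Y$.}
\end{equation}
Say that a split cluster {\bf touches} $Y$ if one of its colors contains $Y$. All
colors $D$ of such a cluster have $\lambda_D\in A_Y$, so none of them belongs to
$\cB_1\cup\cB_2$.

\smallskip
\emph{Step 1: outer generators.} Let $e=-\sigma\in I$, so that
$a_e=t_e\pair{w}{\sigma}$. By (F1) and (F2), $a_e\leq 0$ unless $\sigma$ is a simple
root moving a color in $\cB_1\cup\cB_2$. In that case $\sigma$ lies in a split cluster
that does not touch $Y$. The color is unique, so $\pair{w}{\sigma}\leq1$. By
Lemma~\ref{lemma:orthogonal}, $\pair{\nu_D}{\sigma}=0$ for all colors $D\in\Delta_Y$.
As $C_Y$ has dimension $r$, (\ref{eqn:short}) applies and gives $t_e\leq1$. Thus
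$a_e\leq 1$ in all cases, and $a_e\leq 0$ if $\sigma$ belongs to a cluster touching
$Y$.

\smallskip
\emph{Step 2: inner generators.} Let $e\in I$ be inner with endpoint $Y'$. If
$U_e=A_Y$, or if $\Delta_Y\setminus\Delta_{Y'}$ contains a $G$-stable divisor, then
$a_e\leq1$ by Lemma~\ref{lemma:exchange} and (\ref{eqn:stable}). The set
$\Delta_Y\setminus\Delta_{Y'}$ is not empty, so together with Step~1 this proves the
last assertion of the lemma.

In the remaining case, $\Delta_Y\setminus\Delta_{Y'}$ contains a color of a split
cluster $\Gamma$, which touches $Y$. Choose one such $\Gamma$ and \emph{assign} $e$ to
it. The forms $\lambda_E$ with $E\in\cD_\Gamma$ are all equal, and by
Lemma~\ref{lemma:exchange}(b) they lie outside $U_e$. So no
$E\in\cD_\Gamma\cap\Delta_Y$ contains $Y'$, and the same lemma gives
\begin{equation}\label{eqn:assigned}
a_e\leq t_e\pair{\nu_E}{e}\quad\text{for \emph{every} }E\in\cD_\Gamma\cap\Delta_Y.
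\end{equation}

\smallskip
\emph{Step 3: assigned generators.} Since the interior of $C_Y$ meets $\cV$, there is
a point
\[x=\sum_{D\in\Delta_Y}b_D\,\nu_D\in\cV\qquad\text{with all }b_D>0.\]
Let $\Gamma$ be a cluster to which some generator is assigned. Let $x_\Gamma$ be the
weighted average of the $\nu_E$ with $E\in\cD_\Gamma\cap\Delta_Y$, with weights
proportional to $b_E$. We claim that, for $-\sigma\in I$,
\begin{equation}\label{eqn:average}
t_{-\sigma}\pair{x_\Gamma}{\sigma}\leq
\begin{cases}1&\text{if }\sigma\in\Gamma,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The second case follows from (F2). In the first case $\pair{x_\Gamma}{\sigma}\leq 1$
by (F2), and we may suppose that $\pair{x_\Gamma}{\sigma}>0$. Now
$\pair{x}{\sigma}\leq0$, and by Lemma~\ref{lemma:orthogonal} the colors outside
$\cD_\Gamma$ contribute nothing to $\pair{x}{\sigma}$. So some $G$-stable
$E\in\Delta_Y$ has $\pair{\nu_E}{\sigma}<0$, and (\ref{eqn:short}) proves the claim.

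The vector $x_\Gamma$ lies in $C_Y$, so it is nonnegative on every inner generator.
Averaging (\ref{eqn:assigned}) and (\ref{eqn:basic}) over $\cD_\Gamma\cap\Delta_Y$ and
then using (\ref{eqn:average}), we obtain
\begin{align*}
\sum_{e\text{ assigned to }\Gamma}a_e
&\leq\sum_{e\in I\text{ inner}}t_e\pair{x_\Gamma}{e}
\leq 1+\sum_{-\sigma\in I\text{ outer}}t_{-\sigma}\pair{x_\Gamma}{\sigma}\\
&\leq 1+\#\{\sigma\in\Gamma\mid-\sigma\in I\}.
\end{align*}
Let $I_\Gamma\subseteq I$ consist of the generators assigned to $\Gamma$ and the outer
generators $-\sigma\in I$ with $\sigma\in\Gamma$. The latter have $a_e\leq0$ by Step~1,
so $\sum_{e\in I_\Gamma}a_e\leq|I_\Gamma|$. The sets $I_\Gamma$ are disjoint, and every
other $e\in I$ has $a_e\leq 1$. This proves the second inequality.
\end{proof}

By Lemmas~\ref{lemma:exchange}--\ref{lemma:heighttwo},
\begin{equation}\label{eqn:total}
\dim W=|\cB_0|+|\cB_1|+|\cB_2|\leq r+|J|+|I|\leq 3r.
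\end{equation}
This proves Proposition~\ref{prop:bound}, and with it Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:equality}}

\begin{Proposition}\label{prop:equality}
If $\dim W=3r$, then $\Sigma=\emptyset$ and no color contains a closed orbit.
\end{Proposition}
\begin{proof}
Equality holds throughout (\ref{eqn:total}), for every minimal pair $(Y,\cB)$ and every
choice of $I$ and $J$. Recall that any given generator of $T_Y$ can be placed in $I$.
We first prove three statements about an arbitrary minimal pair.

\smallskip
(A) \emph{If $-\sigma$ is an outer generator, then $\sigma$ is a simple root moving a
color in $\cB_1$.} This follows from $|\cB_1|=|J|$ and the proof of
Lemma~\ref{lemma:heightone}.

\smallskip
(B) \emph{No color contains $Y$; hence $C_Y\subseteq\cV$.} Since $|\cB_0|=r$, the map
$\varphi_Y$ is injective. Each $D\in\Delta_Y$ has $\nu_D\neq0$, so $\lambda_D\neq 0$ and
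$D$ is marked. Suppose that $D\in\Delta_Y$ is a color. By (A), each outer generator comes
from a split cluster that does not touch $Y$, so $\nu_D$ vanishes on it by
Lemma~\ref{lemma:orthogonal}. Also $\nu_D$ is nonnegative on inner generators. Hence
$\nu_D\in T_Y^\vee\subseteq\cV$. This is impossible for a color of type $a$, by (F2).

\smallskip
(C) \emph{Each generator $e$ has a positive multiple $\hat e$ with
$\pair{w}{\hat e}=-1$, and $\pair{\nu_E}{\hat e}\in\{0,1\}$ for all $E\in\Delta_Y$.} By
(B) and Lemma~\ref{lemma:heighttwo}, $a_e=1$ for all $e\in I$. So $\hat e=t_e e$ whenever
$e\in I$.

Let $e$ be inner with endpoint $Y'$. Then $U_e\neq A_Y$. For
$E\in\Delta_Y\setminus\Delta_{Y'}$, Lemma~\ref{lemma:exchange}(b) and (\ref{eqn:stable})
give
\[1=-\pair{w}{\hat e}\leq\pair{\nu_E}{\hat e}\leq 1.\]
This proves (C) for $e$, and shows that equality holds in
Lemma~\ref{lemma:exchange}(b).

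Let $e=-\sigma$ be outer. Step~1 in the proof of Lemma~\ref{lemma:heighttwo} forces
$t_e=1$ and $\pair{w}{\sigma}=1$. Thus $\hat e=-\sigma\in M$, and (C) follows from
(\ref{eqn:stable}). The color in (A) contributes $1$ to $\pair{w}{\sigma}$, and the other
terms are nonpositive. Therefore
\begin{equation}\label{eqn:vanish}
\pair{\nu_D}{\sigma}=0\quad\text{for all $D\in\cB_1\cup\cB_2$ other than the color
moved by $\sigma$.}
\end{equation}

\smallskip
We now show that $T_Y$ has no outer generator. Suppose that $-\alpha$ is one, and choose
$I$ to contain it. Let $D\in\cB_1$ be the color moved by $\alpha$. By (\ref{eqn:basic}),
$\sum_{e\in I}\pair{\nu_D}{\hat e}=0$, and the term for $-\alpha$ is $-1$. So
$\pair{\nu_D}{e}>0$ for some $e\in I$. By (\ref{eqn:vanish}), $\nu_D$ is nonpositive on
all outer generators, so $e$ is inner. Let $Y'$ be its endpoint and choose
$E\in\Delta_Y\setminus\Delta_{Y'}$. Since $\pair{\nu_E}{\hat e}=1$, we get
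$\pair{\nu_E}{\alpha}=0$ from (\ref{eqn:basic}) and (\ref{eqn:stable}).

Let $(Y',\cB')$ be the minimal pair given by Lemma~\ref{lemma:exchange}(b), and use primes
for the objects attached to it. Since $h_D(u_{Y'})>h_D(u)=1$, we have $D\in\cB_2'$. Every
other element of $\cB_1'\cup\cB_2'$ lies in $\cB_1\cup\cB_2\cup\{E\}$, so its vector
vanishes on $\alpha$. Hence $\pair{w'}{-\alpha}=-1$. As $-\alpha\in T_{Y'}$, it follows
that $-\alpha$ is a convex combination of the normalized generators $\hat e'$ of $T_{Y'}$.

For $E'\in\Delta_{Y'}$, the integer $\pair{\nu_{E'}}{-\alpha}$ is then a weighted average
of zeros and ones, by (C). So it equals $\pair{\nu_{E'}}{\hat e'}$ for every $\hat e'$ that
occurs with positive weight. The $\nu_{E'}$ span $N_\Q$, so $-\alpha=\hat e'$, and
$-\alpha$ is an outer generator of $T_{Y'}$. By (A), $\cB_1'$ contains a color moved by
$\alpha$. So does $\cB_2'$, and this is impossible.

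Thus, if $Y$ belongs to a minimal pair, then $T_Y=C_Y^\vee$ and all its generators are
inner. Every edge of $Q$ at $u_Y$ therefore ends at a vertex $u_{Y'}$, where $Y'$ again
belongs to a minimal pair. The graph of a polytope is connected, so every vertex of $Q$
arises in this way. By (B), no color contains a closed orbit, and $\cV$ contains every
normal cone of $Q$. Hence $\cV=N_\Q$, that is, $\Sigma=\emptyset$.
\end{proof}

Now suppose that $\rho(X)=d+r$. By (\ref{eqn:reduction}) and
Proposition~\ref{prop:bound}, we have $\dim W=3r$ and $|\cD|-c=d-r$.
Proposition~\ref{prop:equality} says that $X$ is horospherical and toroidal; in particular
$c=0$. Such a variety has the form $G\times^P Z$, where $P$ is a parabolic subgroup with
$\dim G/P=|\Phi|$ and $Z$ is the toric variety with maximal cones $C_Y$. The group $P$ acts
on $Z$ through the torus of $Z$; see \cite{Pasquier,Timashev}.

The vertices of $Q$ are the lattice points $u_Y$. Its facets are defined by the $G$-stable
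divisors, so they are at lattice distance one from the origin. Hence $Z$ is a Gorenstein
toric Fano variety of dimension $r$. The space $W$ is its space of invariant $\Q$-Cartier
divisors, so $\rho(Z)=2r$. By \cite[Theorem~1.1]{HN}, a Gorenstein toric Fano variety of
dimension $r$ and Picard number $2r$ is isomorphic to $(S_6)^{r/2}$.

By (F2), each simple root moves at most one color. So $|\cD|=|\Phi|$ forces every root in
$\Phi$ to be simple, and $G/P\cong(\PP^1)^{d-r}$. Finally, $X$ is a bundle with smooth toric
fiber associated to a principal torus bundle over a smooth toric variety. It is therefore
smooth and toric.

Conversely, a bundle as in the theorem has Picard number $(d-r)+2r=d+r$. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

Part (a) follows from the two theorems and Example~\ref{ex:sharp}. Part (b) follows from the
two theorems and $r\leq d$. If $X$ is not toric, then $r\leq d-1$, and $\rho(X)\leq d+r-1$ by
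Theorem~\ref{thm:equality}. This gives the bound in (c).

For sharpness, take the product of $(S_6)^k$ with the threefold of
Example~\ref{ex:threefold}. It has dimension $2k+3$ and Picard number $4k+4$. It is not
toric, because the connected automorphism group of a product of projective varieties is the
product of those of the factors. \qed

\section{Remarks and Applications}

\subsection{The extremal varieties}\label{sec:list}

The bundles $G\times^P Z$ found above are determined by the vectors
$\nu_1,\ldots,\nu_{d-r}\in N$ of their colors. Any choice of vectors is realized for
$G=(\C^*)^r\times\mathrm{SL}_2^{\,d-r}$. Each color is the pullback of a point of $\PP^1$ and
has $m_D=2$. By (F4), the bundle is Fano exactly when $\pair{\nu_i}{u}\geq-1$ for all $i$ and
all vertices $u$ of the product of $r/2$ hexagons. This holds if and only if each $\nu_i$ is
either zero or one of the $3r$ primitive ray generators of the fan of $(S_6)^{r/2}$. These
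choices give all the varieties with $\rho=d+r$.

\subsection{A bound independent of the dimension}

The first inequality in (\ref{eqn:reduction}) and Proposition~\ref{prop:bound} give
\[\rho(X)\leq 2r+|\cD|-c.\]
By Proposition~\ref{prop:equality}, this is strict unless $X$ is horospherical and toroidal.
For large groups it is much better than $d+r$. For example, let $X$ be a Gorenstein Fano
$(H\times H)$-equivariant compactification of a connected reductive group $H$ of rank $r$ and
semisimple rank $s\geq1$. Then there are $s$ colors and $s$ spherical roots, so
$\rho(X)\leq 2r+s-1$.

\subsection{Extension to log Fano pairs}

Let $X$ be a projective spherical variety and $\Theta$ a $G$-stable $\Q$-divisor with
coefficients in $[0,1)$. Suppose that $-(K_X+\Theta)$ is $\Q$-linearly equivalent to an ample
Cartier divisor $\sum l_D D$. Then again $\rho(X)\leq d+r$.

Indeed, define heights by $h_D(u)=l_D+\pair{\nu_D}{u}$, so that (\ref{eqn:heights}) still
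holds. The hypothesis provides a point $p\in M_\Q$ with $0<h_D(p)\leq m_D$ for all $D$.
Replace the origin by $p$, and $-u$ by $p-u$, in
Sections~\ref{sec:setup}--\ref{sec:bound}. The last equality in (\ref{eqn:basic}) becomes the
inequality $\pair{\nu_D}{p-u}\leq 1-h_D(u)$, and this is the only direction used in
Section~\ref{sec:bound}.

\subsection{Can the hypotheses be weakened further?}

Some Cartier condition is needed. Toric surfaces with ample $\Q$-Cartier anticanonical divisor
have unbounded Picard number, and our proof uses the integrality in (\ref{eqn:heights}) in an
essential way.

Nor can the Picard group be replaced by the Weil divisor class group. The fan over the faces of
a product of $d/2$ hexagons defines a Gorenstein toric Fano variety whose class group has rank
$6^{d/2}-d$. See \cite{HN,Nill} for both phenomena.

\end{document}
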